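\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.35in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\cgL}{\mathcal{L}}
\newcommand{\ldim}{\operatorname{ldim}}
\let\emptyset\varnothing

\begin{document}

\title[Local Dimension, Path-Width and Tree-Width]{Short Proofs for Local Dimension,\\ Path-Width and Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrera-Cruz, Prag, Smith, Taylor and Trotter proved that the local dimension of a poset is bounded in terms of the path-width of its cover graph, and that it is unbounded for cover graphs of tree-width~$3$. We give short, self-contained proofs of both theorems. For path-width $t$, we write down an explicit local realizer, which lowers the bound from $2^{O(t^2)}$ to $2^{t+1}+3$. We also show that exponential growth in $t$ is unavoidable. For tree-width, a greedy choice replaces the Ramsey theory used in earlier proofs.
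\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite. The order of a poset $P$ is written $\le_P$, and $x\parallel y$ means that $x$ and $y$ are incomparable. The \textit{cover graph} of $P$ has an edge $xy$ whenever $x<_Py$ and no point lies strictly between them. The \textit{dimension} of $P$, introduced by Dushnik and Miller~\cite{DM}, is the least number of linear extensions whose intersection is $P$.

Local dimension, proposed by Ueckerdt~\cite{U}, counts instead how often a single point is used. A \textit{partial linear extension}, or \textit{ple}, of $P$ is a linear extension of one of its subposets. A family $\cgL$ of ple's is a \textit{local realizer} of $P$ provided that
\begin{enumerate}
\item whenever $x\le_P y$, some member of $\cgL$ contains both $x$ and $y$; and
\item for every ordered pair $(x,y)$ with $x\parallel y$, some member of $\cgL$ has $x$ above $y$.
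\end{enumerate}
The \textit{local dimension} $\ldim(P)$ is the least $d$ for which there is a local realizer with every point in at most $d$ of its members.

The main theorems of Barrera-Cruz, Prag, Smith, Taylor and Trotter~\cite{BPSTT} compare this parameter with the path-width and the tree-width of the cover graph. Section~\ref{sec:sgt} recalls these two theorems and proves them by elementary arguments that use no outside results. Section~\ref{sec:open} lists two questions. Throughout, $[n]=\{1,2,\dots,n\}$.

\section{Connections with Structural Graph Theory}\label{sec:sgt}

A \textit{tree-decomposition} of a graph $G$ assigns a set of vertices of $G$, called a \textit{bag}, to each node of a tree. Each edge of $G$ must lie in a bag, and the bags containing any given vertex must form a non-empty subtree. The \textit{tree-width} of $G$ is the least $t$ for which this can be done with bags of size at most $t+1$. Requiring the tree to be a path defines the \textit{path-width}.

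Joret, Micek, Milans, Trotter, Walczak and Wang~\cite{JMMTWW} bounded dimension in terms of height and the tree-width of the cover graph. Height cannot be dropped, because Kelly's posets~\cite{K} have unbounded dimension and cover graphs of path-width at most~$3$. For Boolean dimension, another variant of the parameter, Felsner, M\'esz\'aros and Micek~\cite{FMM} showed that tree-width alone suffices; see also~\cite{JMPW}.

Local dimension falls between these two cases. The following theorem was proved in~\cite{BPSTT} with a bound of the form $2^{O(t^2)}$.

\begin{theorem}\label{thm:pw}
If the cover graph of a poset $P$ has path-width at most $t$, then $\ldim(P)\le 2^{t+1}+3$.
\end{theorem}

The argument in~\cite{BPSTT}, which is the only earlier one we know, passes to the split of $P$ and colors the incomparable pairs with matrices. It then divides each color class by components, distance layers and parents, and excludes alternating cycles. None of these steps is needed below. We attach one interval and one sorting rule to each point of $P$.

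The second theorem is also from~\cite{BPSTT}.

\begin{theorem}\label{thm:tw}
For each $d\ge1$, some poset with a cover graph of tree-width at most~$3$ has local dimension greater than $d$.
\end{theorem}

The original proof applies a Ramsey theorem for trees~\cite{M} to posets constructed by Joret, Micek and Wiechert~\cite{JMW}. Bosek, Grytczuk and Trotter~\cite{BGT} gave a second proof, with planar posets, by repeated use of the Product Ramsey Theorem. We keep the posets of the first proof. From the second we take the plan of moving through a tree and gaining one new ple at each step, but our steps need only the pigeonhole principle.

Finally, we show that the exponent in Theorem~\ref{thm:pw} has the right order. This result is not used in the other two proofs.

\begin{theorem}\label{thm:exp}
For each $t\ge1$, some poset with a cover graph of path-width at most~$t$ has local dimension at least $\frac12(9/8)^{t/2}$.
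\end{theorem}

\subsection{Local Dimension and Path-Width}

Two familiar ideas enter the proof of Theorem~\ref{thm:pw}. The first is that a small bag leaves few ways for points on one side to compare with points on the other; this also underlies the colorings in~\cite{BPSTT}. The second is to represent merging classes by their oldest members. This is the ``elder rule'' of persistent homology~\cite{EH}, and a related device appears in the study of linear rank-width by Ne\v{s}et\v{r}il, Ossona de Mendez, Rabinovich and Siebertz~\cite{NORS}.

Fix a path-decomposition of the cover graph of $P$ with bags of size at most $t+1$. Name the points $1,2,\dots,n$ in order of their first appearance in a bag, breaking ties arbitrarily. The symbols $<$, $\le$ and $\max$, without a subscript, refer to the order of the integers. For $x,z\in[n]$, put
\[
U(x)=\{y: x\le_P y\}\qquad\text{and}\qquad U_z(x)=U(x)\cap\{z,z+1,\dots,n\}.
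\]

\medskip
\noindent\textbf{Claim 1.} For each $z$, at most $2^t+1$ of the sets $U_z(1),\dots,U_z(z)$ are distinct.

\begin{proof}
Let $B$ be the first bag containing $z$, and let $S=\{u\in B:u<z\}$, so that $|S|\le t$. Suppose $uv$ is an edge of the cover graph with $u<z\le v$. Then $u$ is in a bag no later than $B$, and it shares with $v$ a bag no earlier than $B$. Hence $u\in S$.

If $x<z$ and $y\in U_z(x)$, a saturated chain from $x$ up to $y$ uses such an edge, and so it meets $S$. Therefore $U_z(x)$ is the union of the sets $U_z(u)$ with $u\in S\cap U(x)$. There are at most $2^t$ such unions, and $U_z(z)$ contributes at most one more set.
\end{proof}

Call $r$ a \textit{leader at $z$} if $r\le z$ and no $r'<r$ has $U_z(r')=U_z(r)$. Let $I_r$ be the set of points at which $r$ is a leader. By Claim~1, every point belongs to at most $2^t+1$ of the sets $I_r$.

Fix a linear extension $L_0$ of $P$. For $r\in[n]$, define
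\[
f_r(w)=\max\bigl(U(w)-U(r)\bigr),\qquad\text{where }\max\emptyset=0.
\]
Let $L_r$ list $I_r$ from bottom to top by decreasing value of $f_r$, with ties ordered as in $L_0$. If $w<_Pw'$, then $U(w)\supseteq U(w')$, so $f_r(w)\ge f_r(w')$. Thus $L_r$ is a ple.

\medskip
\noindent\textbf{Claim 2.} If $x<y$ and $x\parallel y$, then $x$ is above $y$ in $L_r$ for some $r\in[n]$.

\begin{proof}
Take the least $r$ with $U_y(r)=U_y(x)$. Then $r\le x<y$, and $r$ is a leader at $y$. It is also a leader at $x$, since $U_x(r')=U_x(r)$ implies $U_y(r')=U_y(r)$. So $L_r$ contains both $x$ and $y$.

The sets $U(x)$ and $U(r)$ agree from $y$ onward, which gives $f_r(x)<y$. Since $y\notin U(x)$, it also gives $y\in U(y)-U(r)$, and hence $f_r(y)\ge y$. Therefore $x$ is above $y$ in $L_r$.
\end{proof}

The dual of $P$ has the same cover graph. Apply the construction to the dual, with the same numbering, and turn the resulting lists upside down. This yields ple's $L'_1,\dots,L'_n$ of $P$, again using each point at most $2^t+1$ times. Whenever $x<y$ and $x\parallel y$, one of them has $y$ above $x$. Consequently $L_0$ and the non-empty $L_r$ and $L'_r$ form a local realizer, and each point occurs at most $1+2(2^t+1)$ times. This proves Theorem~\ref{thm:pw}.\qed

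\medskip
The bags were used only in Claim~1, so the proof gives more. Suppose that the points can be numbered so that, for every $z$, the points $x<z$ fall into at most $q$ classes, with members of the same class comparing in the same way to each $y\ge z$. Then $\ldim(P)\le 2q+3$. In particular, posets of bounded linear clique-width have bounded local dimension.

\subsection{Local Dimension and Tree-Width}

We next prove Theorem~\ref{thm:tw}. A binary string $y$ \textit{extends} $x$ if $x$ is an initial segment of $y$, with $x=y$ allowed. Two strings \textit{diverge} if neither extends the other.

For $n\ge1$, the poset $P_n$ of~\cite{JMW} has points $a_x$ and $b_x$ for each binary string $x$ of length at most $n$. Its order is generated by the relations
\[
a_{xi}<a_x,\qquad b_x<b_{xi},\qquad a_{xi}<b_{x(1-i)}\qquad(|x|<n,\ i\in\{0,1\}).
\]
A chain of these relations from $a_x$ to $b_y$ shortens the string, flips its last bit, and then lengthens it. So $a_x<b_y$ when $x$ and $y$ diverge, and $a_x\parallel b_y$ otherwise.

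Every cover is a generating relation, and so it lies in one of the bags
\[
C_x=\{a_x,b_x,b_{x0},b_{x1}\},\qquad D_{xi}=\{a_x,a_{xi},b_{x0},b_{x1}\}\qquad(|x|<n,\ i\in\{0,1\}).
\]
Arrange these bags in a tree by joining $D_{xi}$ to $C_x$, and also to $C_{xi}$ when that bag exists. The point $a_x$ occurs in those of $D_x,C_x,D_{x0},D_{x1}$ that exist. The point $b_{xi}$ occurs in those of $C_x,D_{x0},D_{x1},C_{xi}$ that exist, and $b_\emptyset$ occurs only in $C_\emptyset$. In each case the bags form a subtree, so the tree-width is at most~$3$. It remains to prove the following.

\medskip
\noindent\textbf{Claim 3.} If $d\ge1$, $2^s>d^2$ and $n=ds$, then $\ldim(P_n)>d$.

\begin{proof}
Suppose that a local realizer $\cgL$ uses every point at most $d$ times. Say that $L\in\cgL$ \textit{serves} $x$ if $a_x$ is above $b_y$ in $L$ for some $y$ extending $x$. A ple serves at most one string of each length. Indeed, if it served divergent strings $x$ and $x'$, with witnesses $y$ and $y'$, it would contain the cycle
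\[
a_x>b_y>a_{x'}>b_{y'}>a_x.
\]

Starting from the empty string $x_0$, choose $x_1,\dots,x_d$ in turn as follows. At most $jd\le d^2$ members of $\cgL$ contain any of $a_{x_0},\dots,a_{x_{j-1}}$. There are $2^s>d^2$ strings of length $js$ extending $x_{j-1}$. Let $x_j$ be one of these strings that none of those members serves.

Put $y=x_d$. For each $j=0,1,\dots,d$ we have $a_{x_j}\parallel b_y$, so some $M_j\in\cgL$ has $a_{x_j}$ above $b_y$. This ple contains $a_{x_j}$. Since it serves $x_j$, it contains no $a_{x_i}$ with $i<j$. Hence $M_0,\dots,M_d$ are distinct. All $d+1$ of them contain $b_y$, a contradiction.
\end{proof}

The examples obtained in this way have only $2^{O(d\log d)}$ points.

\subsection{An Exponential Lower Bound}

To prove Theorem~\ref{thm:exp}, we count the pairs that one ple can reverse. This is the method of Kim, Martin, Masa\v{r}\'ik, Shull, Smith, Uzzell and Wang~\cite{KMMSSUW}; see also~\cite{DHMST}. We apply it to the disjointness relation, whose coverings have been studied in circuit complexity, for instance in~\cite{AL}.

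Let $Q$ consist of the points of $[t]$ together with points $a_X$ and $b_X$ for each $X\subseteq[t]$. Its order is generated by $a_X<i<b_X$ for $i\in X$. Every cover involves a point of $[t]$. So the bags $[t]\cup\{w\}$, for $w\in Q-[t]$, taken in any order, show that the cover graph has path-width at most~$t$. Also, $a_X<b_Y$ if $X$ meets $Y$, and $a_X\parallel b_Y$ for the $3^t$ pairs of disjoint sets $X,Y$.

Consider a ple $L$. For $b_Y$ in $L$, let $A_Y$ be the union of the sets $X$ with $a_X$ above $b_Y$ in $L$. Then $A_Y\cap Y=\emptyset$. Call $b_Y$ \textit{low} if $|A_Y|>t/2$. If $b_Y$ is not low, at most $2^{t/2}$ points $a_X$ lie above it. If there are low points and $b_Z$ is the highest one, then every low $b_Y$ has $A_Y\supseteq A_Z$, and hence $Y\subseteq[t]-A_Z$. Thus there are at most $2^{t/2}$ low points.

Charge each pair with $a_X$ above $b_Y$ in $L$ to $a_X$ if $b_Y$ is low, and to $b_Y$ otherwise. No point is charged more than $2^{t/2}$ times. Now sum over the members of a local realizer that uses each point at most $d$ times. Since only the $2^{t+1}$ points outside $[t]$ are charged, we obtain
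\[
3^t\le 2^{t+1}\cdot d\cdot 2^{t/2}.
\]
Therefore $d\ge\frac12(9/8)^{t/2}$.\qed

\section{Summary Listing of Open Problems}\label{sec:open}

The bounds above suggest two quantitative questions.

\begin{enumerate}
\item Let $d(t)$ be the largest local dimension of a poset whose cover graph has path-width at most $t$. Does $d(t)^{1/t}$ converge, and to what value? By Theorems~\ref{thm:pw} and~\ref{thm:exp}, all of its limit points lie between $\sqrt{9/8}$ and~$2$.
\item How large can the local dimension of an $N$-point poset be when its cover graph has tree-width at most~$3$? Claim~3 gives the lower bound $\Omega(\log N/\log\log N)$.
\end{enumerate}

\end{document}
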